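# Preduals of von Neumann algebras are 1-Plichko: a proof from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohata, Hamhalter and Kalenda proved that the predual of a von Neumann algebra is 1-Plichko, that it is weakly Lindelöf determined exactly when the algebra is σ-finite, and that it is then weakly compactly generated. We give a one-page proof based on one explicit family of matrix coefficients. Two elementary Hilbert space lemmas then show that this family can be chosen to be a Markushevich basis. No structure theorem for nonseparable Banach spaces is used. The same method treats the self-adjoint part of the predual and gives Haagerup's separable complementation theorem.

## 1. Introduction

Let $X$ be a Banach space and $(\omega_\gamma)_{\gamma\in\Gamma}$ a family with dense linear span in $X$. Call $x\in X^*$ *countably supported* if it vanishes on $\omega_\gamma$ for all but countably many $\gamma$. Let $D$ be the subspace of all such $x$. As in [2, 4]:

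- $X$ is *1-Plichko* if the family can be chosen so that $D$ is 1-norming, that is, $\|\omega\|=\sup\{|x(\omega)|:x\in D,\ \|x\|\le1\}$ for all $\omega\in X$.
- $X$ is *weakly Lindelöf determined* (WLD) if the family can be chosen so that $D=X^*$.
- $X$ is *weakly compactly generated* (WCG) if it has a weakly compact subset with dense linear span.

A *Markushevich basis* is a biorthogonal system $(\omega_\gamma,a_\gamma)$ in $X\times X^*$ such that the $\omega_\gamma$ have dense span and the $a_\gamma$ separate the points of $X$. It is *countably 1-norming* if the associated $D$ is 1-norming. A von Neumann algebra is *σ-finite* if every orthogonal family of nonzero projections in it is countable.

**Theorem 1** (Bohata–Hamhalter–Kalenda [2, Theorem 1.1]). *Let $M$ be any von Neumann algebra. Then $M_*$ is 1-Plichko. Moreover, $M_*$ is WLD if and only if $M$ is σ-finite, and in that case $M_*$ is WCG.*

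### Previous work

Haagerup proved by modular theory that $M_*$ has the separable complementation property [6, Theorem IX.1]. Kalenda proved that $M_*$ is 1-Plichko when $M$ is semifinite [8]. Theorem 1 was proved in [2]. It was extended to JBW\*-algebras using elementary submodels [3], and to JBW\*-triples using the Horn–Neher structure theory [4].

The simplest earlier proof I know is that of [2]. It splits $M_*$ along cyclic projections, proves through the GNS construction that each piece is WCG, and checks that the splitting is 1-unconditional. It then relies on the following general results.

| Conclusion | Result quoted in [2] | Replacement here |
|---|---|---|
| $M_*$ is 1-Plichko | Plichko's theorem on 1-unconditional sums of WLD spaces [8, proof of Theorem 6.3] | Parseval's identity |
| WLD implies σ-finite | WLD passes to closed subspaces [7, Example 4.39] | The powers of one operator |
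| A Markushevich basis exists | The general existence theorem [7, Lemma 4.19] | Lemmas 3 and 4 |
| The self-adjoint case | A subspace theorem [7, Theorem 4.38] | Real and imaginary parts |
| Separable complementation | Kubiś's theorem on projectional skeletons [9] | Lemma 3 |

### What is new

The contribution is the proof. Section 2 verifies Theorem 1 directly from the definitions, without decomposing the predual and without any result in the table. Section 3 constructs the Markushevich basis, so that formulation of the theorem also needs no quoted equivalence. The construction uses a nearest-point map to obtain ordinary orthogonal projections, which replace the Banach space projections of the general theory. Section 4 proves the last two conclusions in the table.

I keep two ideas from [2]: the use of cyclic projections, and the use of an orthonormal basis to obtain countable supports [2, Proposition 2.3].

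Throughout, $M=M''\subset B(H)$. We use these basic facts:

- $M=(M_*)^*$.
- The functionals $x\mapsto\langle x\xi,\eta\rangle$ belong to $M_*$.
- On bounded sets the weak\* and weak operator topologies agree. In particular, bounded strongly convergent nets converge weak\*.

## 2. Proof of Theorem 1

Choose a maximal family $(\xi_i)_{i\in I}$ of unit vectors for which the subspaces $\overline{M'\xi_i}$ are mutually orthogonal. Let $p_i$ be the projection onto $\overline{M'\xi_i}$. These subspaces are $M'$-invariant, so $p_i\in M$. Their common orthogonal complement is also $M'$-invariant, so it is zero by maximality. Thus $\sum_i p_i=1$. Since each $x\in M$ commutes with $M'$,

$$x\xi_i=0\iff xp_i=0. \tag{1}$$

Let $B_i$ be any orthonormal basis of $\overline{M\xi_i}$. On the index set $\Gamma=\{(i,e):i\in I,\ e\in B_i\}$ define

$$\omega_{i,e}(x)=\langle x\xi_i,e\rangle .$$

These functionals belong to $M_*$, and Parseval's identity gives

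$$\sum_{e\in B_i}|\omega_{i,e}(x)|^2=\|x\xi_i\|^2\qquad(x\in M,\ i\in I). \tag{2}$$

**Step 1: $M_*$ is 1-Plichko.** If all $\omega_{i,e}$ vanish at $x$, then (2) and (1) give $xp_i=0$ for every $i$, so $x=0$. By Hahn–Banach, the family has dense span in $M_*$.

Each sum in (2) has only countably many nonzero terms. Hence

$$D=\{x\in M: x\xi_i=0\text{ for all but countably many }i\}. \tag{3}$$

For finite $F\subset I$ put $p_F=\sum_{i\in F}p_i$. If $\|x\|\le1$, then $xp_F$ lies in the unit ball of $D$, and $xp_F\to x$ strongly, hence weak\*. So $D$ is 1-norming.

**Step 2: if $M$ is σ-finite, then $M_*$ is WLD and WCG.** Now $I$ is countable, so $D=M$ by (3), and $M_*$ is WLD. Take $I\subset\{1,2,\dots\}$. By (2),

$$\sum_{(n,e)\in\Gamma}|n^{-1}\omega_{n,e}(x)|^2\le\|x\|^2\sum_n n^{-2}<\infty\qquad(x\in M).$$

So every weak neighbourhood of $0$ contains all but finitely many points of the set $\{0\}\cup\{n^{-1}\omega_{n,e}:(n,e)\in\Gamma\}$. This set is therefore weakly compact, and it has dense span.

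**Step 3: if $M_*$ is WLD, then $M$ is σ-finite.** Let $W\subset M_*$ have dense span, with every element of $M$ countably supported on $W$. Suppose $M$ is not σ-finite. Since $\aleph_1\le2^{\aleph_0}$, there are mutually orthogonal nonzero projections $q_t\in M$ indexed by an uncountable set $S\subset(0,1]$. Put

$$a=\sum_{t\in S}t\,q_t\in M.$$

The set $W_0$ of those $\omega\in W$ with $\omega(a^n)\neq0$ for some $n\ge0$ is countable.

For $t\in S$, the contractions $(1-(a-t)^2)^n$ are polynomials in $a$ and converge strongly to $q_t$. So each $\omega\in W\setminus W_0$ vanishes at every $q_t$. Each $\omega\in W_0$ vanishes at all but countably many $q_t$, because $\sum_t|\omega(q_t)|\le\|\omega\|$. Hence all of $W$ vanishes at some $q_t\neq0$. This contradicts the density of its span. ∎

By (1) and (3), $D$ is the canonical subspace described in [2, Proposition 4.1].

## 3. The Markushevich basis

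The bases $B_i$ above were arbitrary. A suitable choice makes the same family a Markushevich basis.

**Theorem 2.** *One can choose the bases $B_i$, and elements $a_{i,e}\in Mp_i$ with $a_{i,e}\xi_i=e$, so that $(\omega_{i,e},a_{i,e})_{(i,e)\in\Gamma}$ is a countably 1-norming Markushevich basis of $M_*$.*

Let $K$ be a nonempty closed convex subset of a Hilbert space. Recall that each vector $u$ has a unique nearest point $r(u)\in K$, that $r$ is 1-Lipschitz, and that

$$\operatorname{Re}\langle u-r(u),\,k-r(u)\rangle\le0\qquad(k\in K).$$

**Lemma 3.** *If a closed subspace $E$ satisfies $r(E)\subset E$, then the orthogonal projection $P$ onto $E$ satisfies $PK\subset K$.*

*Proof.* Let $k\in K$ and $u=Pk$. Since $u-r(u)\in E$ and $k-u\perp E$,

$$\|u-r(u)\|^2=\operatorname{Re}\langle u-r(u),\,k-r(u)\rangle\le0 .$$

Thus $Pk=r(u)\in K$. ∎

This lemma is not new. I recall it from the theory of invariant convex sets for semigroups, associated with Brezis [5]. The next proof combines it with the classical induction on density character, as in Amir and Lindenstrauss [1].

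**Lemma 4.** *Let $K$ be a nonempty closed absolutely convex subset of a Hilbert space $G$. There is an orthonormal set $B\subset\operatorname{span}K$ with the following property: if a linear functional $f$ on $\operatorname{span}K$ vanishes on $B$ and $f|_K$ is norm continuous, then $f=0$.*

*Proof.* We use induction on the cardinal $\kappa=\dim G$. If $G$ is separable, apply Gram–Schmidt to a dense sequence in $K$. Then $f$ vanishes on that sequence, hence on $K$.

Otherwise, let $(h_\beta)_{\beta<\kappa}$ be an orthonormal basis of $G$. For $\alpha\le\kappa$, let $E_\alpha$ be the smallest closed $r$-invariant subspace containing $\{h_\beta:\beta<\alpha\}$. Then $E_0=\{0\}$, $E_\kappa=G$, and the $E_\alpha$ increase. Continuity of $r$ has two consequences.

- $E_\alpha$ is obtained from its generators by alternately taking spans and adjoining $r$-images, countably many times, and then taking the closure. So $\dim E_\alpha\le\max(|\alpha|,\aleph_0)<\kappa$ for $\alpha<\kappa$.
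- For a limit ordinal $\lambda\le\kappa$, the closure of $\bigcup_{\alpha<\lambda}E_\alpha$ is $r$-invariant, so it equals $E_\lambda$.

For $\alpha<\kappa$ put $G_\alpha=E_{\alpha+1}\ominus E_\alpha$. The induction hypothesis, applied to $K\cap G_\alpha$ in $G_\alpha$, gives an orthonormal set $B_\alpha$. The $G_\alpha$ are mutually orthogonal, so $B=\bigcup_\alpha B_\alpha$ is orthonormal.

Let $f$ vanish on $B$ and be continuous on $K$. Then $f$ vanishes on every $K\cap G_\alpha$. Fix $k\in K$, and let $k_\alpha$ be its orthogonal projection onto $E_\alpha$. By Lemma 3, $k_\alpha\in K$. Hence

$$\tfrac12(k_{\alpha+1}-k_\alpha)\in K\cap G_\alpha,\qquad\text{so}\qquad f(k_{\alpha+1})=f(k_\alpha).$$

At a limit ordinal $\lambda$ we have $k_\alpha\to k_\lambda$ in norm within $K$, so $f(k_\alpha)\to f(k_\lambda)$. Since $k_0=0$, transfinite induction gives $f(k)=f(k_\kappa)=0$. ∎

*Proof of Theorem 2.* Fix $i$. By (1), $x\mapsto x\xi_i$ is a linear bijection from $Mp_i$ onto $M\xi_i$. It is weak\*-to-weak continuous, and the unit ball of $Mp_i$ is weak\* compact. So it maps this ball homeomorphically onto a weakly compact, absolutely convex set $K_i$ with span $M\xi_i$.

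Let $B_i\subset M\xi_i$ be given by Lemma 4 for $K_i$. If $h\in\overline{M\xi_i}$ is orthogonal to $B_i$, then the lemma applied to $f=\langle\,\cdot\,,h\rangle$ gives $h=0$. So $B_i$ is an orthonormal basis of $\overline{M\xi_i}$. By Step 1, the $\omega_{i,e}$ have dense span and $D$ is 1-norming.

Let $a_{i,e}$ be the element of $Mp_i$ with $a_{i,e}\xi_i=e$. Since $a_{i,e}\xi_j=0$ for $j\ne i$ and $B_i$ is orthonormal, the system is biorthogonal.

Finally, suppose $\omega\in M_*$ vanishes at every $a_{i,e}$. For fixed $i$, define $f(x\xi_i)=\omega(x)$ for $x\in Mp_i$. By the homeomorphism above, $f|_{K_i}$ is weakly continuous, hence norm continuous. As $f$ vanishes on $B_i$, it is zero. Thus $\omega$ vanishes on every $Mp_i$, and $\omega(x)=\lim_F\omega(xp_F)=0$ for all $x\in M$. So the $a_{i,e}$ separate the points of $M_*$. ∎

## 4. Two complements

In this section the bases $B_i$ may again be arbitrary.

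**Theorem 5** ([2, Theorem 1.4]). *Theorem 1 also holds for the real Banach space $X$ of self-adjoint functionals in $M_*$.*

*Proof.* For $\omega\in X$ and $x\in M$ we have $\operatorname{Re}\omega(x)=\omega(\tfrac12(x+x^*))$. Hence the self-adjoint contractions norm $X$. By Hahn–Banach, it also follows that every element of $X^*$ is evaluation at a self-adjoint element of $M$.

Write $\omega_\gamma=\omega_\gamma'+\sqrt{-1}\,\omega_\gamma''$ with $\omega_\gamma',\omega_\gamma''\in X$. For self-adjoint $x$,

$$|\omega_\gamma(x)|^2=\omega_\gamma'(x)^2+\omega_\gamma''(x)^2 .$$

So Steps 1 and 2 apply to the family of all $\omega_\gamma'$ and $\omega_\gamma''$, with $p_Fxp_F$ in place of $xp_F$. Step 3 applies unchanged, since $a^n$ and $q_t$ are self-adjoint. ∎

**Theorem 6** (Haagerup; see [6, Theorem IX.1] and [2, Corollary 1.2]). *Every separable subspace $Z\subset M_*$ is contained in the range of a contractive projection with separable range.*

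*Proof.* Choose a countable $A_0\subset\Gamma$ with $Z\subset\overline{\operatorname{span}}\{\omega_\gamma:\gamma\in A_0\}$. Let $J$ be the countable set of first coordinates of elements of $A_0$, and put $\Gamma_J=\{(i,e)\in\Gamma:i\in J\}$. Choose $t_i>0$ with $\sum_{i\in J}t_i^2<\infty$, and define

$$T:M\to\ell_2(\Gamma_J),\qquad Tx=(t_i\,\omega_{i,e}(x))_{(i,e)\in\Gamma_J}.$$

The map $T$ is bounded by (2), and its coordinates are weak\* continuous. So the image $K$ of the unit ball is convex and weakly compact. Let $r$ be the nearest-point map onto $K$.

Since $r$ maps separable sets to separable sets, there are countable sets $A_0\subset A_1\subset\dots\subset\Gamma_J$ with $r(\ell_2(A_n))\subset\ell_2(A_{n+1})$. Put $A=\bigcup_nA_n$. By continuity, $\ell_2(A)$ is $r$-invariant.

By Lemma 3, for each contraction $x\in M$ there is a contraction $y\in M$ with $Ty=1_A\cdot Tx$. After replacing $y$ by $y\sum_{i\in J}p_i$, we have $\omega_\gamma(y)=1_A(\gamma)\,\omega_\gamma(x)$ for every $\gamma\in\Gamma$. Taking the supremum over $x$ gives, for all finitely supported scalars $(c_\gamma)$,

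$$\Big\|\sum_{\gamma\in A}c_\gamma\omega_\gamma\Big\|\le\Big\|\sum_{\gamma\in\Gamma}c_\gamma\omega_\gamma\Big\|. \tag{4}$$

So deleting the terms outside $A$ extends to a contractive projection $P_A$ of $M_*$ onto $\overline{\operatorname{span}}\{\omega_\gamma:\gamma\in A\}$. This space is separable and contains $Z$. ∎

The proof shows that every countable subset of $\Gamma$ lies in a countable set satisfying (4). Such sets are closed under unions of increasing sequences, and the projections $P_A$ commute. They therefore form a commutative projectional skeleton of contractions in the sense of [9]. Thus all three usual formulations of the 1-Plichko property of $M_*$ (norming subspace, Markushevich basis and commutative skeleton) have been proved directly.
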